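\documentclass{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]
 {\begin{trivlist}\item[]{\bf #1.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\E}{{\rm E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{LOCAL LIMIT THEOREMS AND THE EXACT RATE OF CONVERGENCE FOR THE
NUMBER OF ALLELIC TYPES IN EXCHANGEABLE COALESCENTS}

\begin{abstract}
Freund and M\"ohle proved that, for a $\Xi$-coalescent with dust, the number
$K_n$ of allelic types in a sample of size $n$ satisfies $K_n/n\to K$ weakly,
where $K$ is an exponential functional of a subordinator. Under the same
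assumption we show that $nP(K_n=k)-f(k/n)\to0$ locally uniformly in
$k/n\in(0,1)$, where $f$ is the density of $K$, and we determine the exact
order of the Wasserstein distance between $K_n/n$ and $K$. The Kolmogorov
distance, and the total variation distance between $K_n$ and
$\lfloor nK\rfloor$, have the same order if the total rate of reproduction
events exceeds the mutation rate. This threshold is sharp. Finally, for an
arbitrary measure $\Xi$ and arbitrary constants $c_n$, weak convergence of
$K_n/c_n$ to a non-constant limit is shown to imply a local limit theorem in
total variation.

\vspace{2mm}
\noindent Running head: Local limits for the number of types

\vspace{2mm}
\noindent Keywords: Coalescent; Dust; Exponential functional; Local limit
theorem; Number of types; Rate of convergence

\vspace{2mm}
\noindent AMS 2020 Mathematics Subject Classification: Primary 60J90; 60F05
Secondary 60C05; 92D15
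\end{abstract}

\subsection{Introduction and main results}\label{intro}

An exchangeable coalescent, or $\Xi$-coalescent, models the ancestry of a
sample when several groups of lineages can merge at the same moment
\cite{MS,Sch}. Its parameter is a finite measure $\Xi$ on
$\Delta:=\{x=(x_1,x_2,\ldots):x_1\ge x_2\ge\cdots\ge0,\ \sum_ix_i\le1\}$.
We assume that $\Xi\ne0$ and write
$$
|x|:=\sum_ix_i,\qquad (x,x):=\sum_ix_i^2,\qquad
\nu(dx):=1_{\{x\ne0\}}\frac{\Xi(dx)}{(x,x)}.
$$
Let $\omega$ be a Poisson point process on $(0,\infty)\times\Delta$ with
intensity $dt\,\nu(dx)$. At a point $(t,x)$ of $\omega$ each lineage is,
independently of the others, put into box $i$ with probability $x_i$ and left
alone with probability $1-|x|$. Lineages in the same box merge. In addition,
each pair of lineages merges at rate $\Xi(\{0\})$. The $\Lambda$-coalescents
of Pitman \cite{Pit} and Sagitov \cite{Sag} are obtained when $\Xi$ is carried
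by $\{x_2=0\}$.

Mutations hit every lineage at rate $r>0$, and each of them creates a new
allelic type. We study the number $K_n$ of types among the individuals
$1,\ldots,n$.

For the Kingman coalescent the law of $K_n$ is known explicitly \cite{Ewe}.
Laws of large numbers are available for the Bolthausen--Sznitman coalescent
\cite{BG}, and for $\Lambda$-coalescents \cite{BBL} and regular
$\Xi$-coalescents \cite{Lim} that come down from infinity; see \cite{DK} for
the related total branch length. A random limit appears if the coalescent has
{\em dust}, that is, if
\begin{equation}\label{dust}
\Xi(\{0\})=0\quad\mbox{and}\quad\int_\Delta|x|\,\nu(dx)<\infty.
\end{equation}
Under (\ref{dust}), Freund and M\"ohle \cite{FM} proved that $K_n/n$ converges
weakly to
\begin{equation}\label{limit}
K:=r\int_0^\infty D_t\,dt,\qquad\mbox{where}\quad
D_t:=e^{-rt}\prod_{(s,x)\in\omega,\ s\le t}(1-|x|).
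\end{equation}
The process $-\log D$ is a (possibly killed) subordinator. Freund \cite{Fre}
obtained convergence in $L^p$, and almost sure convergence for simple measures
$\Xi$, i.e., for $\nu(\Delta)<\infty$. Exponential functionals of
subordinators also arise without dust, as limits for the number of segregating
sites of general Dirichlet coalescents \cite{GMSS}.

These limit theorems do not approximate the probability $P(K_n=k)$, which is
the likelihood of an observed number of types, and they do not quantify the
error made in replacing $K_n/n$ by $K$. Our first result settles the local
question under the hypothesis of \cite{FM}.

\begin{theorem}\label{main1}
Suppose that (\ref{dust}) holds. Then $K$ has the density
\begin{equation}\label{density}
f(y)=\frac1{r(1-y)}\int_\Delta P\big((1-|x|)K\le y<K\big)\,\nu(dx),
\qquad 0<y<1,
\end{equation}
which is continuous on $(0,1)$, and for every $\eta\in(0,1/2)$,
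$$
\lim_{n\to\infty}\ \max_{\eta n\le k\le(1-\eta)n}\big|nP(K_n=k)-f(k/n)\big|=0.
$$
\end{theorem}

The existence of $f$ and Eq.~(\ref{density}) are known \cite{CPY,PRS}. The new
assertion is the convergence. It does not extend to the end points in general,
as the star-shaped coalescent with $f(y)=r^{-1}(1-y)^{1/r-1}$ shows.

To describe the error, put
$$
H_x(q):=\sum_i\min(1,qx_i),\quad H(q):=\int_\Delta H_x(q)\,\nu(dx),\quad
\eps_n:=\frac1n\,\E\int_0^\infty H(nD_t)\,dt.
$$
Let $\gamma:=r+\int|x|\,\nu(dx)$, so that $\E\int_0^\infty D_t\,dt=1/\gamma$.
Under (\ref{dust}) the function $H$ is increasing and concave,
$H(q)\le\gamma q$, and $H(q)/q\to0$ as $q\to\infty$. Hence $\eps_n$ decreases
to zero, and
\begin{equation}\label{epsbounds}
0<\frac{H(1)}\gamma\le\frac{H(n)}\gamma\le n\eps_n
\le\frac1r\int_0^n\frac{H(q)}q\,dq.
\end{equation}
We consider the Wasserstein, Kolmogorov and total variation distances
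\begin{align*}
d_W(n)&:=\int_0^1|P(K_n/n\le y)-P(K\le y)|\,dy,\\
d_K(n)&:=\sup_y|P(K_n/n\le y)-P(K\le y)|,\\
d_{TV}(n)&:=\frac12\sum_k|P(K_n=k)-P(\lfloor nK\rfloor=k)|.
\end{align*}
The notation $a_n\asymp b_n$ means that $a_n/b_n$ stays between two positive
constants, which may depend on $\Xi$ and $r$.

\begin{theorem}\label{main2}
Suppose that (\ref{dust}) holds. Then $d_W(n)\asymp\eps_n$. If
$\nu(\Delta)>r$, in particular if $\Xi$ is not simple, then also
$$
d_K(n)\asymp d_{TV}(n)\asymp\eps_n.
$$
\end{theorem}

The condition $\nu(\Delta)>r$ cannot be relaxed. For each value of
$\nu(\Delta)$ in $(0,r]$ there are $\Lambda$-coalescents for which
$d_K(n)/\eps_n$ and $d_{TV}(n)/\eps_n$ tend to infinity (Example~2 in
Section~\ref{examples}). For beta$(a,b)$-coalescents, $\eps_n$ has order
$n^{1-a}$, $(\log n)^2/n$ or $(\log n)/n$ according as $1<a<2$, $a=2$ or
$a>2$.

Our last result needs no assumption on $\Xi$, and none on the normalizing
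sequence.

\begin{theorem}\label{main3}
Let $\Xi$ be arbitrary. If, for some constants $c_n>0$, $K_n/c_n$ converges
weakly to a non-constant random variable $W$, then $W$ has a density and
$$
\lim_{n\to\infty}\sum_k\big|P(K_n=k)-P(\lfloor c_nW\rfloor=k)\big|=0.
$$
\end{theorem}

The theorem applies to many coalescents without dust. Every non-constant
exponential functional of a subordinator occurs as a limit $W$ (Example~4).

In Section~\ref{binomial} we compare $K_n$ with a mixed binomial variable.
This is a quantitative form of the reduction to external branches in
\cite{FM,Fre}; see also \cite{GIM}. Theorem~\ref{main1} is proved in
Section~\ref{points} by counting level crossings in a stationary population
model. For Theorem~\ref{main2}, proved in Section~\ref{rate}, we move one
point of $\omega$ in time and estimate how far it fails to commute with the
other events. Differentiation with respect to jump times is a known tool for
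Poisson functionals \cite{CP}. Theorem~\ref{main3} follows in
Section~\ref{general} from a contraction property of the recursion for $K_n$
found in \cite{FM}. The facts about $f$ that we need are collected in the
appendix.

Two questions are not settled here. Without (\ref{dust}) we obtain convergence
in total variation but not pointwise, and we do not treat the fluctuations of
$K_n$ around a law of large numbers.

\subsection{The number of mutations on untouched lineages}\label{binomial}

The type of an individual is decided by the first mutation met on its
ancestral line. We may therefore remove a lineage as soon as it is hit by a
mutation, and continue until no lineage is left. This is the coalescent with
freeze \cite{DGP,Don}. Start with $n$ lineages, let $Z_t$ be the number of
lineages present at time $t$, and let $J_t$ be the number of mutations up to
time $t$. Then $K_n=J_\infty$, and we put $K_0:=0$. We write $Y_x(m)$ for the
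number of lineages that remain of $m$ lineages after an event with parameter
$x$, and $\E^\omega$ for expectation given $\omega$.

We may let a merged lineage inherit the clocks and the future box choices of
its member with the smallest label. Then lineages with larger labels do not
influence those with smaller labels. This gives the following coupling, which
is also valid given $\omega$.
\begin{itemize}
\item[(C)] One additional initial lineage increases each of $Z_t$ and
$J_\infty$ by $0$ or $1$.
\end{itemize}

From here to the end of Section~\ref{rate} we assume (\ref{dust}). A lineage
is {\em untouched} as long as it has never been put into a box. Let
$\tilde Z_t$ and $\tilde J_t$ be defined like $Z_t$ and $J_t$, counting
untouched lineages only, and put $B_n:=\tilde J_\infty\le K_n$. Given
$\omega$, the $n$ initial lineages are present and untouched at time $t$
independently, each with probability $D_t$. Likewise, $B_n$ is conditionally
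binomial with parameters $n$ and $K$.

\begin{lemma}\label{mean}
Put $\Theta_n(\omega):=\sum_{(s,y)\in\omega}H_y(nD_{s-})$. Then
$\E\Theta_n=n\eps_n$,
\begin{equation}\label{quenched}
\E^\omega(K_n-B_n)\le\Theta_n(\omega),\qquad
\E^\omega(Z_t-\tilde Z_t)\le\sum_{(s,y)\in\omega,\ s\le t}H_y(n),
\end{equation}
and
\begin{equation}\label{bias}
\frac r{2\gamma}\,n\eps_n\le\E(K_n-B_n)\le n\eps_n.
\end{equation}
\end{lemma}

\begin{proof}
The compensation formula gives $\E\Theta_n=n\eps_n$. Call a box {\em fresh} if
it receives an untouched lineage. Given $\omega$, box $i$ of the point $(s,y)$
is fresh with probability $1-(1-y_iD_{s-})^n$. This lies between
$\frac12\min(1,ny_iD_{s-})$ and $\min(1,ny_iD_{s-})$. The process
$(Z-\tilde Z)+(J-\tilde J)$ is not changed by mutations, and at a point of
$\omega$ it grows at most by the number of fresh boxes. This proves
(\ref{quenched}) and the upper bound in (\ref{bias}).

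The lineage that leaves a fresh box is hit by a mutation before it is put into
another box with probability $r/\gamma$. Different boxes lead to different
mutations in this way, and none of these is counted in $B_n$. The lower bound
follows.
\end{proof}

Fix $\theta\in(0,1/2)$ such that $\lambda:=\nu(|x|\ge\theta)>0$. A point
$(t,x)$ is {\em large} if $|x|\ge\theta$, and {\em small} otherwise. The time
$T$ of the first large point is exponential with parameter $\lambda<\infty$
and independent of the small points. By Mecke's formula, for measurable
$F\ge0$,
\begin{equation}\label{mecke}
\E F(\omega)=\int_{|x|\ge\theta}\E\Big(\int_0^TF(\omega\cup\{(t,x)\})\,dt\Big)
\,\nu(dx).
\end{equation}
Moreover,
\begin{equation}\label{negative}
\E(D_{T-}^{-j}\,|\,T)=e^{\gamma_jT},\qquad
\gamma_j:=jr+\int_{|x|<\theta}\big((1-|x|)^{-j}-1\big)\,\nu(dx).
\end{equation}
As $\theta\to0$ we have $\lambda\to\nu(\Delta)$ and $\gamma_j\to jr$. Thus, if
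$\nu(\Delta)>jr$, we can choose $\theta$ such that $\lambda>\gamma_j$.

\subsection{The point probabilities of the number of types}\label{points}

Consider the following Markov chain on the partitions of $\{1,\ldots,n\}$ into
types. Each individual acquires a new type at rate $r$. At rate $\nu(dx)$ the
individuals are put into boxes according to $x$, and all members of a box adopt
the type of its member with the smallest label.

The law of the allelic partition of the sample is stationary for this chain
(compare \cite{DGP,Don}). Indeed, decompose the sample according to the first
mutation or merger. After a mutation, one individual has a type of its own and
the others form a sample of size $n-1$. After a merger into $m$ groups, the
groups receive the types of a sample of size $m$. By exchangeability and
consistency these smaller samples can be taken as sub-samples of a sample of
size $n$. Hence the law is invariant under one transition of the chain, and
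these transitions occur at a rate that does not depend on the state.

Let $K_n(t)$ be the number of types at time $t$, and $Q_n(t)$ the number of
types with at least two carriers. Their stationary versions are $K_n$ and
$Q_n$. The types counted by $B_n$ have a single carrier, so (\ref{bias}) gives
$\E Q_n\le n\eps_n$. The process $K_n(t)$ moves up only by unit steps, at rate
$r(n-K_n(t)+Q_n(t))$. Equating the stationary flows out of and into the set of
states with at most $k$ types, we obtain
\begin{equation}\label{crossing}
r(n-k)P(K_n=k)+r\,\E(Q_n;K_n=k)
=\int_\Delta P(K_{Y_x(n)}\le k<K_n)\,\nu(dx),
\end{equation}
where $Y_x(n)$ is independent of $(K_1,\ldots,K_n)$.

\begin{lemma}\label{apriori}
For each $y_0\in(0,1)$ there is a constant $C$ such that, for all $n$ and all
$k\le y_0n$,
$$
P(K_n=k)\le C/n\quad\mbox{and}\quad\E(Q_n;K_n=k)\le C\sqrt{\eps_n}.
$$
\end{lemma}

\begin{proof}
We first show that, for every initial state,
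\begin{equation}\label{occupation}
\E\int_0^11_{\{K_n(t)=k\}}\,dt\le\frac{C_0}n.
\end{equation}
Put $y_1:=(1+y_0)/2$ and $b:=r(1-y_1)$, and choose $\theta$ such that
$\int_{|x|<\theta}|x|\,\nu(dx)\le b/2$. A {\em round} begins when $K_n(t)=k$.
It ends at the next event with $|x|\ge\theta$ or when $K_n(t)\ge y_1n$,
whichever comes first. The next round begins as soon as $K_n(t)=k$ afterwards.

An event destroys at most as many types as there are individuals put into
boxes. During a round the increments of $K_n(t)$ therefore dominate those of a
random walk which steps up by one at rate $bn$ and whose downward jumps have a
mean total size $b'n\le bn/2$ per unit time. By the ballot theorem \cite{Tak},
such a walk never falls below its starting point with probability
$1-b'/b\ge1/2$. So the expected number of steps from $k$ to $k+1$ in a round is
at most $2$. These steps occur at rate at least $bn$ while $K_n(t)=k$. Hence
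the expected time spent at $k$ in one round is at most $2/(bn)$.

Each round after the first requires an event with $|x|\ge\theta$ or a descent
of $K_n(t)$ by at least $(y_1-y_0)n$. The expected sum of all downward jumps
during $[0,1]$ is at most $\gamma n$. Thus the expected number of rounds
beginning in $[0,1]$ is at most $1+\lambda+\gamma/(y_1-y_0)$. This proves
(\ref{occupation}), and the first assertion follows by stationarity.

Select two carriers of each type counted by $Q_n(t)$. The type continues to be
counted at least until one of them mutates or is put into a box, which happens
at rate at most $2\gamma$. Hence $e^{2\gamma t}Q_n(t)$ is a submartingale. Use
stationarity, apply (\ref{occupation}) at the first time at which
$Q_n(t)\ge\eta n$, and then use Doob's inequality. This yields
$$
P(K_n=k,\ Q_n\ge\eta n)\le\frac{C_0}nP\Big(\sup_{t\le1}Q_n(t)\ge\eta n\Big)
\le\frac{C_0e^{2\gamma}\eps_n}{n\eta}.
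$$
Therefore $\E(Q_n;K_n=k)\le C_0\eta+C_0e^{2\gamma}\eps_n/\eta$. Take
$\eta=\sqrt{\eps_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma~\ref{app1}, $K$ is absolutely continuous. Let $k=k(n)$ satisfy
$k/n\to y\in(0,1)$. For fixed $x$ we have $Y_x(n)/n\to1-|x|$ in probability,
so $K_{Y_x(n)}/n\to(1-|x|)K$ weakly. The integrand in (\ref{crossing}) equals
$P(K_n>k)-P(K_{Y_x(n)}>k)$, and hence it converges to the integrand in
(\ref{density}).

To dominate it, fix $y'\in(y,1)$. For large $n$ and $y'n\le m\le n$,
Lemma~\ref{apriori} gives
$$
P(K_m\le k<K_n)\le\sum_{l=m}^{n-1}P(K_l=k)\le C\,\frac{n-m}n.
$$
For $m<y'n$ the outer inequality is trivial once $C\ge1/(1-y')$. Since
$\E(n-Y_x(n))\le n|x|$, the integrand in (\ref{crossing}) is at most $C|x|$.
By dominated convergence and the second part of Lemma~\ref{apriori},
$nP(K_n=k)\to f(y)$, with $f$ defined by (\ref{density}).

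This holds for every $y\in(0,1)$ and every sequence with $k/n\to y$.
Therefore $f$ is continuous and the convergence is locally uniform. Summing
over $k$ identifies $f$ as the density of $K$.
\end{proof}

\subsection{The rate of convergence}\label{rate}

Mutations and events with parameter $x$ act on functions $\Psi$ of the state
$(Z_t,J_t)=(m,j)$ through the operators
$$
\cM\Psi(m,j):=rm\big(\Psi(m-1,j+1)-\Psi(m,j)\big),\qquad
\cC_x\Psi(m,j):=\E\Psi(Y_x(m),j).
$$
We write $\Psi'(m,j):=\Psi(m,j+1)-\Psi(m,j)$.

\begin{lemma}\label{commute}
Suppose that $\Psi$ is $1$-Lipschitz in each argument. Then
\begin{align}
\big|(\cM\cC_x-\cC_x\cM)\Psi(m,j)-rm|x|\,\cC_x\Psi'(m-1,j)\big|
&\le3rH_x(m),\label{comm1}\\
\big|(\cC_y\cC_x-\cC_x\cC_y)\Psi(m,j)\big|&\le2H_y(m)+|y|H_x(m).\label{comm2}
\end{align}
\end{lemma}

\begin{proof}
Let $Y:=Y_x(m)$, let $Y^{(i)}$ be the outcome when lineage $i$ is left out,
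and let $N$ be the number of occupied boxes, so that $\E N\le H_x(m)$. The
commutator in (\ref{comm1}) is $r$ times the expectation of
$$
\sum_{i=1}^m\big(\Psi(Y^{(i)},j+1)-\Psi(Y,j)\big)
-Y\big(\Psi(Y-1,j+1)-\Psi(Y,j)\big).
$$
Each of the $Y-N$ lineages outside the boxes has $Y^{(i)}=Y-1$. Their summands
cancel the last term up to a remainder of size at most $2N$. In the other
summands replace $\Psi(Y,j)$ by $\Psi(Y^{(i)},j)$. This costs at most $N$,
because $Y^{(i)}=Y$ unless $i$ is alone in its box. What remains is the sum of
$\Psi'(Y^{(i)},j)$ over the lineages in boxes, and its mean is
$m|x|\,\cC_x\Psi'(m-1,j)$.

For (\ref{comm2}), replace the $y$-event in both orders by independent
deletion of each lineage with probability $|y|$. This costs at most
$2H_y(m)$. Couple the two orders by giving a merged lineage the deletion coin
of its first member. The outcomes then differ at most by the number of
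occupied $x$-boxes whose first member is deleted. The mean of this number is
at most $|y|H_x(m)$.
\end{proof}

\begin{lemma}\label{tv}
If $\nu(\Delta)>r$, then $\sum_k|P(K_n=k)-P(B_n=k)|=O(\eps_n)$.
\end{lemma}

\begin{proof}
Choose $\theta$ such that $\lambda>\gamma_1$. By (\ref{negative}),
\begin{equation}\label{finite}
\E\big((1+T)^2D_{T-}^{-1}\big)<\infty.
\end{equation}
Assume first that $\nu$ is finite. Let $|\varphi|\le1$ be a function on
$\nz_0$, and put $G(k):=\sum_{i<k}\varphi(i)$. Fix $\omega$ and $x$ with
$|x|\ge\theta$. For $0<t<T$ let $\omega_t:=\omega\cup\{(t,x)\}$ and
$$
\psi(t):=\E^{\omega_t}G(K_n),\qquad\tilde\psi(t):=\E^{\omega_t}G(B_n).
$$
The processes $D$, $Z$ and $J$ below refer to $\omega$. Write
$\Sigma:=\sum H_y(n)$ and $\Sigma':=\sum|y|$, where both sums run over the
points $(s,y)\in\omega$ with $s<T$.

The value of $K$ for the configuration $\omega_t$ is Lipschitz in $t$ with
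derivative $r|x|D_t$. Differentiating the binomial probabilities gives
\begin{equation}\label{dtilde}
d\tilde\psi(t)=nr|x|D_t\,\E^{\omega_t}\varphi(B_{n-1})\,dt.
\end{equation}
We claim that
\begin{equation}\label{dpsi}
d\psi(t)=nr|x|D_t\,\E^{\omega_t}\varphi(K_{n-1})\,dt+R(dt),
\end{equation}
where $R$ is a signed measure on $(0,T)$ with total variation
\begin{equation}\label{remainder}
\|R\|\le(3rT+\Sigma')H_x(n)+(rT+2)\Sigma.
\end{equation}
Let $\Psi_t(m,j)$ be the expectation of $G(J_\infty)$, given $\omega$, for the
process started from $(m,j)$ just after time $t$. By (C) it is $1$-Lipschitz
in each argument, and $\psi(t)=\E^\omega\cC_x\Psi_t(Z_t,J_t)$. When $t$ passes
a point $(s,y)$ of $\omega$, the $x$-event and the $y$-event change their
order. So the jump of $\psi$ is bounded by (\ref{comm2}), and all jumps
together contribute at most $2\Sigma+\Sigma'H_x(n)$ to $\|R\|$. Between the
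points, Kolmogorov's forward and backward equations give
$$
\frac{d\psi}{dt}=\E^\omega(\cM\cC_x-\cC_x\cM)\Psi_t(Z_t,J_t).
$$
By (\ref{comm1}), (\ref{quenched}) and $|\Psi_t'|\le1$, this differs from
$$
r|x|\,\E^\omega\big(\tilde Z_t\,\cC_x\Psi_t'(Z_t-1,J_t)\big)
$$
by at most $3rH_x(n)+r\Sigma$. Write $\tilde Z_t$ as a sum of $n$ indicators.
A given lineage is present and untouched at time $t$ with probability $D_t$,
and conditionally on this event the others have evolved like a sample of size
$n-1$. The last display therefore equals
$nr|x|D_t\,\E^{\omega_t}\varphi(K_{n-1})$, and the claim is proved.

Adding a point to $\omega$ does not increase $D$. Thus (\ref{quenched}) gives
$|\psi-\tilde\psi|\le\Theta_n(\omega)+H_x(n)$. Subtract (\ref{dtilde}) from
(\ref{dpsi}), divide by $nr|x|D_t$ and integrate by parts. Since $1/D_t$ is
increasing,
\begin{equation}\label{parts}
\Big|\int_0^T\E^{\omega_t}\big(\varphi(K_{n-1})-\varphi(B_{n-1})\big)\,dt\Big|
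\le\frac{2\Theta_n(\omega)+2H_x(n)+\|R\|}{nr\theta D_{T-}}.
\end{equation}

We now average over $\omega$. Let $(T,x^*)$ be the first large point, and let
$\omega^*$ be the configuration after $T$, shifted to start at time zero. Then
$\Theta_n(\omega)\le\Sigma+H_{x^*}(n)+\Theta_n(\omega^*)$. The last two terms
are independent of $D_{T-}$, and their means are at most $H(n)/\lambda$ and
$n\eps_n$. For $h\ge0$, Mecke's formula for the small points gives
$$
\E\Big(D_{T-}^{-1}\sum_{(s,y)\in\omega,\ s<T}h(y)\,\Big|\,T\Big)
=Te^{\gamma_1T}\int_{|y|<\theta}\frac{h(y)}{1-|y|}\,\nu(dy).
$$
Apply this to $\Sigma$ and $\Sigma'$, and use (\ref{finite}) and
(\ref{remainder}). The right hand side of (\ref{parts}) then has mean at most
$C(n\eps_n+H(n)+H_x(n))/n$. Integrate over $x$ by means of (\ref{mecke}), and
take the supremum over $\varphi$. With (\ref{epsbounds}) and (\ref{bias}) we
obtain
\begin{equation}\label{tvmean}
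\sum_k|P(K_{n-1}=k)-P(B_{n-1}=k)|\le\frac{C'}n\,\E(K_n-B_n).
\end{equation}

The constant $C'$ depends only on $r$, $\theta$, $\lambda$, an upper bound for
$\gamma$ and a positive lower bound for $\lambda-\gamma_1$. If $\nu$ is
infinite, (\ref{tvmean}) therefore holds with one constant for all
restrictions of $\nu$ to $\{|x|\ge\theta'\}$, $0<\theta'<\theta$. For fixed
$n$, the probability that an omitted point puts some lineage into a box tends
to zero as $\theta'\to0$. Hence (\ref{tvmean}) holds for $\nu$ as well. The
lemma follows from (\ref{bias}) and $\eps_n\le\eps_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $\E B_n=n\E K\ge\E\lfloor nK\rfloor$. Comparing means shows that each
of $d_W(n)$, $d_K(n)$ and $d_{TV}(n)$ is at least $\E(K_n-B_n)/n$. The lower
bounds thus follow from (\ref{bias}).

The Wasserstein distance between $K_n/n$ and $B_n/n$ is at most $\eps_n$ by
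(\ref{bias}), and that between $B_n/n$ and $K$ is $O(1/n)$ by
Lemma~\ref{app3}. As $1/n=O(\eps_n)$ by (\ref{epsbounds}), we get
$d_W(n)=O(\eps_n)$. If $\nu(\Delta)>r$, then Lemmas~\ref{tv} and~\ref{app3}
give $d_{TV}(n)=O(\eps_n)$. In this case $f$ is bounded (Lemma~\ref{app1}),
and $d_K(n)\le d_{TV}(n)+n^{-1}\sup f$.
\end{proof}

\subsection{The number of types for arbitrary measures $\Xi$}\label{general}

We now drop (\ref{dust}). Let $g_{nm}$ be the rate at which $n$ lineages merge
into $m$ lineages. The chain $Z$ jumps from $n$ to $m<n$ at rate
$q_{nm}:=g_{nm}+rn1_{\{m=n-1\}}$. By (C), for $n>k$ the probability
$P(Z_t\le k)$ is non-increasing in the initial state $n$. Dividing by $t$ and
letting $t\to0$ shows that
\begin{equation}\label{monotone}
\bar q(n,k):=\sum_{m\le k}q_{nm}\quad\mbox{is non-increasing in }n>k.
\end{equation}
Define $Ah(n):=(rn)^{-1}\sum_{m<n}q_{nm}(h(n)-h(m))$. Let $u_{nm}\in[0,1]$ be
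the probability that the chain started at $n$ visits $m$ and leaves it by a
mutation. It equals $rm$ times the expected time spent at $m$. If $Z^*$ is the
first state in $\{0,\ldots,k\}$ that is visited, Dynkin's formula reads
\begin{equation}\label{dynkin}
h(n)-\E h(Z^*)=\sum_{m=k+1}^nu_{nm}Ah(m).
\end{equation}

Let $\mu_n^{(j)}$ be the $j$th descending factorial moment of $K_n$, and put
$\mu_n:=\E K_n$. The moment recursion of \cite{FM}, which results from
conditioning on the first jump, can be written as
\begin{equation}\label{moments}
A\mu^{(j)}(n)=j\mu_{n-1}^{(j-1)},\qquad n,j\in\nz.
\end{equation}
For $j=1$ it says that the weights $\rho_{nm}:=q_{nm}(\mu_n-\mu_m)/(rn)$,
$m<n$, sum to one. From (\ref{dynkin}) with $k=0$ and induction we get
$\mu_n^{(j)}\le j!\mu_n^j$. The increment $d_n:=\mu_n-\mu_{n-1}$ is the
probability that the type of individual $n$ differs from those of
$1,\ldots,n-1$. It is non-increasing by exchangeability. Each pair of lineages
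merges at rate $\Xi(\Delta)$, so $d_n\ge r/(r+(n-1)\Xi(\Delta))$, and
$\mu_n\to\infty$.

The next lemma shows that a non-constant limit forces large jumps from every
high state.

\begin{lemma}\label{jumps}
Under the assumptions of Theorem~\ref{main3} we have
$\mu_n/c_n\to\E W\in(0,\infty)$. Moreover, there is $\tau\in(0,1/4)$ such
that, with $k_n:=\max\{k:\mu_k\le(1-\tau)\mu_n\}$,
$$
\sum_{m\le k_n}\rho_{nm}\ge\tau^2\quad\mbox{and}\quad
nd_n\ge\frac{\tau^3}4\mu_n\qquad\mbox{for all large }n.
$$
\end{lemma}

\begin{proof}
The variables $K_n/\mu_n$ are bounded in every $L^p$, so each of their weak
limit points has mean one. As $W$ is finite and not identically zero, every
limit point of $\mu_n/c_n$ lies in $(0,\infty)$ and equals $\E W$.
Consequently $\mu_n^{(2)}/\mu_n^2\to w:=\E(W^2)/(\E W)^2\in(1,\infty)$. Put
$\tau:=(1-1/w)/4$ and
$$
e(m):=\mu_m^2-\mu_m^{(2)}/w=o(\mu_m^2),\qquad
t_m:=\sum_{l<m}\rho_{ml}(1-\mu_l/\mu_m).
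$$
By (\ref{moments}),
$Ae(m)=\mu_m(2-t_m)-2\mu_{m-1}/w\ge\mu_m(8\tau-t_m)$.

Given $n$, let $N$ be the largest index with $\mu_N\le(1+\tau)\mu_n$. Applying
(\ref{dynkin}) to $\mu$ and to $e$ gives
$$
\sum_{m=n+1}^Nu_{Nm}\ge\tau\mu_n-1,\qquad
\sum_{m=n+1}^Nu_{Nm}Ae(m)=o(\mu_n^2).
$$
For large $n$ there is hence some $m\in(n,N]$ with $t_m\ge4\tau$. The states
$l$ with $\mu_l\le(1-2\tau)\mu_m$ then carry $\rho_{m\cdot}$-weight at least
$2\tau$, and all of them satisfy $l\le k_n$. By (\ref{monotone}),
\begin{equation}\label{largejump}
\bar q(n,k_n)\ge\bar q(m,k_n)\ge\frac{2\tau rm}{\mu_m}
\ge\frac{\tau rn}{\mu_n}.
\end{equation}
This implies the first inequality of the lemma.

For the second, let $m$ be large and let $n\ge m$ be the largest index with
$(1-\tau/2)\mu_n\le\mu_m$. Then $\mu_m-\mu_{k_n}\ge\tau\mu_n/2$, and so
$\bar q(n,k_n)\le\bar q(m,k_n)\le2rm/(\tau\mu_n)$. With (\ref{largejump}) this
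gives $m\ge\tau^2n/2$. On the other hand,
$nd_m\ge\mu_{n+1}-\mu_m\ge\tau\mu_m/2$. Thus $md_m\ge\tau^3\mu_m/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For integers $k$ write $p_n(k):=P(K_n=k)$ and $F_n(k):=P(K_n\ge k)$.
Conditioning on the first jump and rearranging, we obtain
\begin{equation}\label{key}
p_{n-1}(k-1)=\frac1{rn}\sum_{m<n}q_{nm}\big(F_n(k)-F_m(k)\big).
\end{equation}
For $h\in\nz_0$ consider the shift invariant seminorm
$V_h(p):=\sum_k|p(k+h)-p(k)|$, and put
$$
v(t):=\limsup_{n\to\infty}\ \max_{0\le h\le t\mu_n}V_h(p_n)\in[0,2],
\qquad t>0.
$$
We show that $v(0+)=0$.

Since $F_n$ and $F_m$ are monotone, $V_h(F_n-F_m)\le2h$. Also
$\bar q(n,k_n)\le rn/(\tau\mu_n)$. For $h\le t\mu_n$ the terms with $m\le k_n$
in (\ref{key}) thus have total seminorm at most $2t/\tau$.

For $m>k_n$ write $F_n-F_m=\sum_{l=m+1}^n(F_l-F_{l-1})$. In a sample of size
$l$, let $E_l$ be the event that the lineage of individual $l$ is hit by a
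mutation before it merges. Equivalently, no other individual of the sample has
its type, so $P(E_l)=d_l$. On $E_l$ let $(M,I)$ be the value of $(Z,J)$ just
after this mutation. The strong Markov property yields
\begin{equation}\label{tagged}
F_l(k)-F_{l-1}(k)=P(E_l,\ K_l=k)=\E\big(p_M(k-I);E_l\big).
\end{equation}
Fix $\eta\in(0,1)$. By exchangeability, $lP(E_l,\ \mu_M\le\eta\mu_l)$ is at
most the expected number of mutations after which $\mu_Z\le\eta\mu_l$. By the
Markov property at the first of them, this number is at most $1+\eta\mu_l$.
For large $l$, Lemma~\ref{jumps} then gives
$P(E_l,\ \mu_M\le\eta\mu_l)\le8\tau^{-3}\eta d_l$.

If $k_n<l\le n$, then $\mu_l\ge\mu_n/2$. On $\{\mu_M>\eta\mu_l\}$ the index
$M$ is therefore large, and $h\le t\mu_n$ implies $h\le(2t/\eta)\mu_M$. By
(\ref{tagged}), uniformly in these $l$ and $h$,
$$
V_h(F_l-F_{l-1})\le d_l\big(v(2t/\eta)+16\tau^{-3}\eta+o(1)\big),
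\qquad n\to\infty.
$$
Insert this into (\ref{key}) and use $\sum_{m>k_n}\rho_{nm}\le1-\tau^2$. We
arrive at
$$
v(t)\le2t/\tau+(1-\tau^2)\big(v(2t/\eta)+16\tau^{-3}\eta\big).
$$
Let first $t\to0$ and then $\eta\to0$. Then $v(0+)\le(1-\tau^2)v(0+)$, and so
$v(0+)=0$.

The probability densities $f_n(y):=c_np_n(\lfloor c_ny\rfloor)$ converge
weakly to the law of $W$. Their translates satisfy
$\|f_n(\cdot+s)-f_n\|_1\le\max_{h\le c_ns+1}V_h(p_n)$. If $\chi_s$ is the
uniform density on $[0,s]$, it follows that
$\limsup_n\|f_n*\chi_s-f_n\|_1\to0$ as $s\to0$. For fixed $s$, the sequence
$f_n*\chi_s$ converges in $L^1$ by weak convergence and Scheff\'e's lemma.
Hence $(f_n)$ is a Cauchy sequence in $L^1$. Its limit $f_W$ is a density of
$W$, and the sum in the theorem is at most $\|f_n-f_W\|_1$.
\end{proof}

To produce examples we use a sufficient condition for weak convergence. It is
the analogue for $K_n$ of the theorem of Haas and Miermont \cite{HM} on
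absorption times. Suppose that $\Xi(\{0\})=0$ and put
\begin{align*}
h_n(x)&:=1-\frac{\E Y_x(n)}n=|x|-\frac1n\sum_i\big(1-(1-x_i)^n\big),\\
\Phi_n(\eta)&:=r\eta+\int_\Delta\big(1-(1-h_n(x))^\eta\big)\,\nu(dx).
\end{align*}
The Laplace exponents $\Phi$ of possibly killed subordinators with $\Phi(1)=1$
are exactly the functions
\begin{equation}\label{laplace}
\Phi(\eta)=\int_{[0,1]}\frac{1-u^\eta}{1-u}\,\pi(du),\qquad\eta>0,
\end{equation}
where $\pi$ is a probability measure and the integrand equals $\eta$ at $u=1$
(see \cite{HM}).

\begin{proposition}\label{criterion}
Assume that $\kappa_n:=\Phi_n(1)$ is regularly varying with index $1-\beta$,
$0<\beta\le1$, and that $\Phi(\eta):=\lim_n\Phi_n(\eta)/\kappa_n$ exists for
all $\eta>0$. Then $\kappa_nK_n/(rn)$ converges weakly to
$\int_0^\infty e^{-\beta X_t}\,dt$, where $X$ is a subordinator with Laplace
exponent $\Phi$. The limit is non-constant unless $\Phi(\eta)\equiv\eta$.
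\end{proposition}

\begin{proof}
Each $\Phi_n/\kappa_n$ has the form (\ref{laplace}). By compactness so has
$\Phi$, with some measure $\pi$. Leaving out one lineage lowers $n-Y_x(n)$ by
one if that lineage shares a box, and has no effect otherwise. At most
$2(n-Y_x(n))$ lineages share a box. The Efron--Stein inequality thus gives
${\rm Var}\,Y_x(n)\le2nh_n(x)$. By Taylor's formula,
$$
\sum_{m<n}q_{nm}\big(1-(m/n)^j\big)=\Phi_n(j)+O(\kappa_n/n),\qquad j\in\nz,
$$
with equality for $j=1$. Hence the probability measures
$\kappa_n^{-1}\sum_mq_{nm}(1-m/n)\delta_{m/n}$ converge weakly to $\pi$.

By Karamata's theorem, $c_n:=\beta r\sum_{m=1}^n1/\kappa_m\sim rn/\kappa_n$,
so that $c_n-c_{n-1}\sim\beta c_n/n$. It follows that
$(c_m/c_n)^j-(m/n)^{j\beta}=o(1-m/n)$ uniformly in $0\le m<n$. (For
$m\le n/2$ use the uniform convergence theorem for regularly varying
sequences, and for $m>n/2$ sum the increments.) Therefore
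$A(c^j)(n)\sim\Phi(j\beta)c_n^{j-1}$. Compare this with (\ref{moments}) by
means of (\ref{dynkin}) with $k=0$. As $0\le u_{nm}\le1$ and $c_n\to\infty$,
induction on $j$ gives
$$
\lim_{n\to\infty}\frac{\mu_n^{(j)}}{c_n^j}
=\frac{j!}{\Phi(\beta)\Phi(2\beta)\cdots\Phi(j\beta)}.
$$
These are the moments of $\int_0^\infty e^{-\beta X_t}\,dt$ \cite{CPY,HM}.
They are at most $j!/\Phi(\beta)^j$ and thus determine the law. The variance
vanishes only if $\Phi(2\beta)=2\Phi(\beta)$, that is, if $\pi=\delta_1$.
\end{proof}

\subsection{Examples}\label{examples}

The first two examples concern Theorem~\ref{main2}, the other two
Theorem~\ref{main3}.

\vspace{2mm}

{\bf Example 1.} (beta-coalescents)
Suppose that (\ref{dust}) holds and that
$\ell:=-\int\log(1-|x|)\,\nu(dx)<\infty$. Markov's inequality gives
$P(D_t\ge e^{-(r+2\ell)t})\ge1/2$. The upper bound in (\ref{epsbounds}) then
has the correct order,
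$$
\eps_n\asymp\frac1n\int_0^n\frac{H(q)}q\,dq.
$$
This applies to the beta$(a,b)$-coalescent with $a>1$ and $b>0$. For
$q\to\infty$, $H(q)$ has order $q^{2-a}$, $\log q$ or $1$ according as $a<2$,
$a=2$ or $a>2$, which gives the rates stated in Section~\ref{intro}. For
$a\le2$ we have $\nu(\Delta)=\infty$, so the rates hold in all three distances
for every $r>0$. In particular, the beta$(2-\alpha,\alpha)$-coalescent with
$0<\alpha<1$ satisfies $d_{TV}(n)\asymp n^{\alpha-1}$.

\vspace{2mm}

{\bf Example 2.} (Sharpness of the threshold)
For a $\Lambda$-coalescent with dust and $\nu(\Delta)<\infty$ we have
$H(q)\le\nu(\Delta)\min(1,q)$, and hence $\eps_n=O((\log n)/n)$. Let
$g_i:=\sum_mg_{im}$. Since $P(K=1)=0$, both $d_K(n)$ and $d_{TV}(n)$ are at
least
$$
P(K_n=n)=\prod_{i=2}^n\frac{ir}{ir+g_i}
\ge\exp\Big(-\sum_{i=2}^n\frac{g_i}{ir}\Big).
$$
If $\nu(\Delta)<r$, this is at least $n^{-\nu(\Delta)/r}$, which is of larger
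order than $\eps_n$. For the boundary case choose $\nu$ with $\nu(\Delta)=r$
and $\nu(|x|\le u)\sim(\log(1/u))^{-1/2}$ as $u\to0$. Then
$$
g_i\le\int\min(1,i|x|)\,\nu(dx)\le r-\tfrac12\nu\big(|x|\le1/(2i)\big).
$$
Thus $P(K_n=n)\ge n^{-1}\exp(c\sqrt{\log n})$ for some $c>0$ and all large
$n$, which is again of larger order than $\eps_n$.

\vspace{2mm}

{\bf Example 3.} (Symmetric coalescents)
Let $x^{(m)}\in\Delta$ have $m$ coordinates equal to $1/m$, and take
$\nu:=\sum_{m\ge1}m^{-\beta}\delta_{x^{(m)}}$ with $0<\beta<1$. This model of
recurrent bottlenecks \cite{GMS,GMSS} has no dust. We have
$h_n(x^{(m)})\le\min(1,n/m)$, and dominated convergence gives
$$
\lim_{n\to\infty}n^{\beta-1}\Phi_n(\eta)
=\int_0^\infty\big(1-(y-ye^{-1/y})^\eta\big)y^{-\beta}\,dy.
$$
By Proposition~\ref{criterion}, $K_n/n^\beta$ has a non-constant weak limit.
Theorem~\ref{main3} therefore applies with $c_n=n^\beta$.

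\vspace{2mm}

{\bf Example 4.} (Arbitrary exponential functionals)
Let $\Phi$ be given by (\ref{laplace}) with $\pi\ne\delta_1$. Put
$s_m(u):=\max(1-u,1/\log(m+2))$ and
$$
\nu:=\sum_{m\ge1}\frac1m\int_{[0,1]}\delta_{s_m(u)x^{(m)}}\,
\frac{\pi(du)}{s_m(u)}.
$$
Then $\Xi(\Delta)\le\sum_mm^{-2}<\infty$. For $0<s\le1$ we have
$s-m/n\le h_n(sx^{(m)})\le s\min(1,n/m)$. The terms with $m>n/(\log n)^2$
therefore contribute $O(\log\log n)$ to $\Phi_n(\eta)$. In the remaining terms
$h_n(s_m(u)x^{(m)})/s_m(u)\to1$ uniformly. Since $s_m(u)\to1-u$ uniformly as
$m\to\infty$, it follows that $\Phi_n(\eta)\sim\Phi(\eta)\log n$. By
Proposition~\ref{criterion}, Theorem~\ref{main3} applies with $c_n=rn/\log n$
and $W=\int_0^\infty e^{-X_t}\,dt$. For instance, $\pi=\delta_0$ leads to the
standard exponential distribution.

\subsection{Appendix}

Here we assume (\ref{dust}) and prove the smoothness properties of the law of
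$K$ used above. For a function $g$ with distributional derivative $dg$ put
$$
{\rm var}(g):=\int_\rz|dg(y)|,\qquad
\|g\|_*:=\int_{(0,1)}y(1-y)\,|dg(y)|.
$$
Densities are extended by zero outside $(0,1)$. With $\theta$ and $T$ as in
Section~\ref{binomial}, and for $0\le w\le1-\theta$ and $j\in\{0,1\}$, define
$$
K^{t,w}:=r\int_0^tD_s\,ds+wr\int_t^\infty D_s\,ds,\qquad
M_{j,w}:=\E\int_0^TD_t^{-j}\,\delta_{K^{t,w}}\,dt.
$$
By (\ref{mecke}), the law of $K$ is
\begin{equation}\label{mixture}
\int_{|x|\ge\theta}M_{0,1-|x|}\,\nu(dx).
\end{equation}

\begin{lemma}\label{app1}
The measures $M_{j,w}$ are absolutely continuous. If $\lambda>\gamma_{j+1}$,
the variations of their densities are bounded uniformly in $w$. In particular,
$K$ has a density $f$, and ${\rm var}(f)<\infty$ if $\nu(\Delta)>r$.
\end{lemma}

\begin{proof}
On $(0,T)$ the map $t\mapsto K^{t,w}$ has the positive decreasing derivative
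$r(1-w)D_t$. The image of $D_t^{-j}\,dt$ under this map has density
$D_t^{-j-1}/(r(1-w))$ at the point $K^{t,w}$. This density is increasing on an
interval and vanishes elsewhere, so its variation is at most
$2D_{T-}^{-j-1}/(r\theta)$. Take expectations and use (\ref{negative}) and
(\ref{mixture}).
\end{proof}

\begin{lemma}\label{app2}
We always have $\|f\|_*<\infty$. If $\nu(\Delta)>r$, then $f$ is locally
absolutely continuous on $(0,1)$ and $\|f'\|_*<\infty$.
\end{lemma}

\begin{proof}
For $0<w\le1$ the density $f_w$ of $wK$ satisfies
\begin{equation}\label{scaling}
\int y\,|df_w(y)|=\int y\,|df(y)|\le{\rm var}(f).
\end{equation}

Let $\nu$ be finite. By (\ref{density}), $(1-y)f(y)$ has bounded variation,
and hence $\|f\|_*<\infty$. Differentiating (\ref{density}) on $(0,1)$ gives
$$
r(1-y)f'(y)=(r-\nu(\Delta))f(y)+\int_{|x|<1}f_{1-|x|}(y)\,\nu(dx).
$$
If $\nu(\Delta)>r$, differentiate once more in the sense of distributions and
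multiply by $y$. Then (\ref{scaling}) and Lemma~\ref{app1} yield
$\|f'\|_*<\infty$.

Let $\nu$ be infinite. Then $\|f\|_*\le{\rm var}(f)<\infty$, and we can choose
$\theta$ with $\lambda>\gamma_2$. By the proof of Lemma~\ref{app1}, $r(1-w)$
times the distributional derivative of the density of $M_{0,w}$ is
$$
\E\Big(\delta_{wK}+\int_{(0,T)}\delta_{K^{t,w}}\,d(D_t^{-1})
-D_{T-}^{-1}\,\delta_{K^{T,w}}\Big).
$$
The measure $d(D_t^{-1})$ consists of the part $rD_t^{-1}\,dt$ and of an atom
$D_{t-}^{-1}|x|/(1-|x|)$ at each small point $(t,x)$. Adding a point $(t,x)$ to
$\omega$ turns $K^{t,w}$ into $K^{t,w(1-|x|)}$. By Mecke's formula the last
display therefore equals
$$
P(wK\in\cdot)+rM_{1,w}
+\int_{|x|<\theta}\frac{|x|\,M_{1,w(1-|x|)}}{1-|x|}\,\nu(dx)
-\int_{|x|\ge\theta}M_{1,w(1-|x|)}\,\nu(dx).
$$
By (\ref{scaling}) and Lemma~\ref{app1}, the restriction of this measure to
$(0,1)$ has a density whose seminorm $\|\cdot\|_*$ is bounded uniformly in
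$w$. Now use (\ref{mixture}).
\end{proof}

\begin{lemma}\label{app3}
The Wasserstein distance between $B_n/n$ and $K$ is $O(1/n)$. If
$\nu(\Delta)>r$, the total variation distance between $B_n$ and
$\lfloor nK\rfloor$ is $O(1/n)$ as well.
\end{lemma}

\begin{proof}
Let $U_1<\cdots<U_n$ be uniform order statistics on $(0,1)$. Their means
$a_k:=k/(n+1)$ lie in $[(k-1)/n,k/n]$. The functions
$b_k(y):=\E(U_k-y)^+-(a_k-y)^+$ are non-negative. We have
$\sum_k\E(U_k-y)^+=n(1-y)^2/2$, while the trapezoidal rule for a convex
function gives $\sum_k(a_k-y)^+\ge(n+1)(1-y)^2/2-(1-y)/2$. Hence
$\sum_kb_k(y)\le y(1-y)/2$.

If $G$ is locally absolutely continuous on $(0,1)$ with $\|G'\|_*<\infty$,
Taylor's formula gives $\E G(U_k)-G(a_k)=\int_{(0,1)}b_k\,dG'$. Consequently
\begin{equation}\label{order}
\sum_{k=1}^n\int_{(k-1)/n}^{k/n}|\E G(U_k)-G(y)|\,dy
\le\frac1n\Big(\frac12\|G'\|_*+\int_{(0,1)}|dG|\Big).
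\end{equation}
For $G(y):=P(K>y)$ we have $\E G(U_k)=P(B_n\ge k)$. The left hand side of
(\ref{order}) is then the Wasserstein distance in question, and
Lemma~\ref{app2} applies.

For $G:=f$ we have $\E G(U_k)=nP(B_{n-1}=k-1)$. If $\nu(\Delta)>r$, then
(\ref{order}) with $n+1$ in place of $n$ shows that $B_n$ and
$\lfloor(n+1)K\rfloor$ have total variation distance $O(1/n)$. The same holds
for $(n+1)K$ and $nK$, because ${\rm var}(f)<\infty$.
\end{proof}

\end{document}
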